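\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\stoch}{\stackrel{\mathsf{P}}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal{D}}{\longrightarrow}}
\DeclareMathOperator{\var}{\mathsf{Var}}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A short proof of asymptotic normality of the least squares estimator
in nearly unstable stationary spatial AR models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem of Baran and Pap for the least
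squares estimator in stationary spatial autoregressions whose coefficients
approach the boundary of the stability region. Once the two regressors are
orthogonalized, one of them is white noise along every antidiagonal, and an
elementary variance bound controls the Gram matrix. The proof needs four
moments instead of eight and no growth condition on the sample size. It also
corrects a factor of two in one of the limiting covariance matrices.

\medskip
\noindent
\textit{AMS subject classifications.} Primary 62M10; Secondary 62F12
\end{abstract}

\section{Introduction}

Unilateral autoregressions are basic models for data recorded on a planar
lattice. The first order model
\begin{equation}\label{model}
 X_{k,\ell}=aX_{k-1,\ell}+bX_{k,\ell-1}+\varepsilon_{k,\ell},
 \qquad k,\ell\in\ZZ,
\end{equation}
was studied by Whittle \cite{w54}, Besag \cite{besag} and Basu and Reinsel
\cite{br}. It is called stable when $|a|+|b|<1$ and unstable when $|a|+|b|=1$.

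For an AR(1) series of length $n$, the least squares estimator (LSE) has a
non-normal limit if the coefficient is within order $1/n$ of one \cite{cw},
and a normal limit in the stationary range further away \cite{gp}. In the
plane, normality persists near the boundary. Bhattacharyya \emph{et al.}\
\cite{brf} showed this for a Gauss--Newton estimator in the doubly geometric
model. For \eqref{model}, Baran, Pap and van Zuijlen treated nearly unstable
stationary sequences with $a=b$ \cite{bpz04}, and the process started from
zero on the line $k+\ell=0$ \cite{bpz07}.

Baran and Pap \cite{bp} found the limit law of the LSE for stationary models
approaching an arbitrary boundary point. Their main obstacle is a Gram matrix
with a singular limit. They analyse its determinant and its adjugate
separately, using eighth moments, local limit theorems for binomial sums, and
covariance estimates in all lattice directions. For the zero start model,
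Baran, Pap and Sikolya \cite{bps} avoided the determinant by passing to the
canonical form of Sims, Stock and Watson \cite{ssw}, in which the regressor
$X_{k-1,\ell}$ is replaced by $X_{k-1,\ell}-\sign(ab)X_{k,\ell-1}$. Their
argument is the closest to ours that we know. It still relies on the local
limit theorems and the covariance estimates.

We borrow this change of regressors, but put the exact correlation $\rho$ of
the two regressors in place of $\sign(ab)$. Along an antidiagonal
$k+\ell=\mathrm{const}$ the stationary field has the covariances of an AR(1)
series with coefficient $\rho$, so the new regressor is white noise there.
The Gram matrix can then be estimated one antidiagonal at a time, and no other
covariances are needed. The only outside results we use are the classical
Lyapunov and martingale central limit theorems.

Let $|a|+|b|<1$ and let the $\varepsilon_{k,\ell}$ be independent and
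identically distributed with mean $0$ and variance $1$. After $r$ iterations
of \eqref{model}, the remainder for a (second order) stationary solution has
$\mathsf L_2$-norm at most $(|a|+|b|)^r\|X_{0,0}\|_2$. Hence that solution is
\begin{equation}\label{ma}
 X_{k,\ell}=\sum_{i,j\ge0}\binom{i+j}{i}a^ib^j\,\varepsilon_{k-i,\ell-j}.
\end{equation}
By the binomial theorem, these coefficients are absolutely summable and at
most $1$ in absolute value.

As in \cite{bp}, fix $\alpha,\beta$ with $|\alpha|+|\beta|=1$ and convergent
real sequences $(\gamma_n)$, $(\delta_n)$, and take
\begin{equation}\label{par}
 \alpha_n:=\alpha-\gamma_n/n,\qquad \beta_n:=\beta-\delta_n/n,\qquad
 |\alpha_n|+|\beta_n|<1 .
\end{equation}
Given integers $k_n,\ell_n$, the LSE $(\widehat\alpha_n,\widehat\beta_n)$
minimizes, in $(s,t)$, the sum of
$(X_{k,\ell}-sX_{k-1,\ell}-tX_{k,\ell-1})^2$ over the triangle
\[
 T_{k_n,\ell_n}:=\{(k,\ell)\in\ZZ^2:\ k+\ell\ge1,\ k\le k_n,\ \ell\le\ell_n\}.
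\]
We shall see that the minimizer is unique with probability tending to one, so
its definition on the remaining event does not matter. Write
$\Delta_n:=(\widehat\alpha_n-\alpha_n,\ \widehat\beta_n-\beta_n)^\top$.

\begin{Thm}\label{main}
For every $n$, let $X^{(n)}$ be the stationary solution of \eqref{model} with
$(a,b)=(\alpha_n,\beta_n)$ as in \eqref{par}, driven by independent
identically distributed innovations $\varepsilon^{(n)}_{k,\ell}$ of mean $0$
and variance $1$. Assume that
$M:=\sup_n\E(\varepsilon^{(n)}_{0,0})^4<\infty$ and $k_n+\ell_n\to\infty$.

\smallskip
\noindent{\rm(i)} If $0<|\alpha|<1$, then
\[
 (k_n+\ell_n)\Delta_n\distr\cN_2\big(0,\,2|\alpha\beta|\,\bar\Psi\big),
 \qquad
 \bar\Psi:=\begin{pmatrix}1&-\sign(\alpha\beta)\\
 -\sign(\alpha\beta)&1\end{pmatrix}.
\]

\noindent{\rm(ii)} If $|\alpha|\in\{0,1\}$, put
$\omega_n:=\alpha\gamma_n/\delta_n$ for $|\alpha|=1$ and
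$\omega_n:=\beta\delta_n/\gamma_n$ for $|\beta|=1$, a zero denominator giving
an infinite value. Suppose that $\omega_n\to\omega\in[-\infty,\infty]$ with
$|\omega|>1$. Then
\[
 (k_n+\ell_n)\,n^{1/2}\,|\gamma_n^2-\delta_n^2|^{-1/4}\Delta_n
 \distr\cN_2\big(0,\Theta^{-1}\big),
\]
where
\[
 \Theta:=\frac14\begin{pmatrix}1&\theta\\ \theta&1\end{pmatrix},\qquad
 \theta:=\frac{-(\alpha+\beta)\sign(\omega)}{|\omega|+\sqrt{\omega^2-1}}
 \qquad(\theta:=0\ \text{ if }\ |\omega|=\infty).
\]
\end{Thm}

\begin{Rem}
Theorem 1.1 of \cite{bp} assumes bounded eighth moments. It also requires
\[
 (k_n+\ell_n)n^{-1/2}(|\gamma_n|+|\delta_n|)^{1/2}\to\infty\ \text{ in (i)},
 \qquad
 (k_n+\ell_n)n^{-1}|\gamma_n^2-\delta_n^2|^{1/2}\to\infty\ \text{ in (ii)}.
\]
None of these three assumptions is needed here.
\end{Rem}

\begin{Rem}\label{const}
In \cite{bp} the covariance in (i) is printed as $|\alpha\beta|\bar\Psi$. That
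value is incorrect: it belongs to the norming $|T_{k_n,\ell_n}|^{1/2}$, not to
$k_n+\ell_n$. The factor is lost in the display preceding (6.3) of \cite{bp},
where for $\alpha,\beta>0$ the limit of $\E X_{0,0}^2-\E X_{0,0}X_{-1,1}$ is
evaluated as $1/(4\alpha\beta)$. By Lemma \ref{cov} below, this difference
equals $2/(q(p+q))$ in the notation \eqref{pq}, and it tends to
$1/(2\alpha\beta)$. Our constant agrees with the zero start result
\cite[Theorem 1.1]{bps}, which has $k_n=\ell_n=n$, norming $n$ and covariance
$|\alpha\beta|\bar\Psi/2$. Our references to \cite{bp} are to the arXiv
version; we have not compared the journal version.
\end{Rem}

From now on we mostly drop the index $n$, and limits are taken as
$n\to\infty$. Thus $a=\alpha_n$, $b=\beta_n$, $T=T_{k_n,\ell_n}$,
$m=k_n+\ell_n$ and $N=|T|=m(m+1)/2$. Define
\begin{equation}\label{pq}
\begin{gathered}
 p:=\sqrt{1-(a+b)^2},\qquad q:=\sqrt{1-(a-b)^2},\\
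 \sigma^2:=\frac1{pq},\qquad \rho:=\frac{q-p}{q+p},\qquad
 \tau:=\sigma\sqrt{1-\rho^2}=\frac2{p+q}.
\end{gathered}
\end{equation}
For $u=(k,\ell)$, the new regressors are
\[
 \eta_u:=\frac{X_{k-1,\ell}-\rho X_{k,\ell-1}}{\tau},\qquad
 \xi_u:=\frac{X_{k,\ell-1}}{\sigma},\qquad
 \zeta_u:=\begin{pmatrix}\eta_u\\ \xi_u\end{pmatrix}.
\]
Their score vector and Gram matrix are
\[
 A=\begin{pmatrix}A_1\\A_2\end{pmatrix}
 :=\frac1{\sqrt N}\sum_{u\in T}\zeta_u\varepsilon_u,\qquad
 B=(B_{ij}):=\frac1N\sum_{u\in T}\zeta_u\zeta_u^\top .
\]
We have $(X_{k-1,\ell},X_{k,\ell-1})^\top=L\zeta_u$ with the invertible matrix
$L:=\big(\begin{smallmatrix}\tau&\rho\sigma\\0&\sigma\end{smallmatrix}\big)$.
So, in terms of $W=(W_1,W_2)^\top:=\sqrt N\,L^\top\Delta$, the normal
equations and the estimation error are
\begin{equation}\label{normal}
 BW=A,\qquad
 \sqrt N\,\Delta=\frac{W_1}{\tau}\begin{pmatrix}1\\-\rho\end{pmatrix}
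 +\frac{W_2}{\sigma}\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
Three facts about $A$ and $B$ suffice. They are proved in Sections
\ref{s3}--\ref{s5}.

\begin{Pro}\label{gram}
For all $n$ with $m\ge1$,
\[
 \E(B_{11}-1)^2\le\frac{4M}m,\qquad \E B_{12}^2\le\frac{4M}m,\qquad
 \E(B_{22}-1)^2\le\frac{8M}{m(1-\rho^2)} .
\]
\end{Pro}

\begin{Pro}\label{score}
We have $A=O_\Prob(1)$. If $w\in\mathbb R^2$ is a fixed unit vector such that
$w^\top Bw\stoch1$, then $w^\top A\distr\cN(0,1)$.
\end{Pro}

\begin{Pro}\label{lower}
If $\sigma\to\infty$, then $1/B_{22}=O_\Prob(1)$, that is,
$\lim_{x\downarrow0}\limsup_{n}\Prob(B_{22}\le x)=0$.
\end{Pro}

\begin{proof}[Proof of Theorem \ref{main}]
(i) If $\alpha\beta>0$, then $p\to0$ and $q\to2|\alpha\beta|^{1/2}$. If
$\alpha\beta<0$, these two limits are interchanged. In either case
\[
 \sigma\to\infty,\qquad \rho\to\sign(\alpha\beta),\qquad
 \tau^{-2}\to|\alpha\beta| .
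\]
The propositions give $B_{11}\stoch1$, $B_{12}\stoch0$, $A_1\distr\cN(0,1)$,
and show that $A_2$ and $1/B_{22}$ are $O_\Prob(1)$. Hence $B$ is invertible
with probability tending to one, and solving $BW=A$ yields
\[
 W_1=\frac{A_1-B_{12}A_2/B_{22}}{B_{11}-B_{12}^2/B_{22}}\distr\cN(0,1),
 \qquad
 W_2=\frac{A_2-B_{12}W_1}{B_{22}}=O_\Prob(1).
\]
The term $W_2/\sigma$ in \eqref{normal} therefore tends to zero in
probability, so $\sqrt N\Delta\distr\cN_2(0,|\alpha\beta|\bar\Psi)$. Since
$m^2/N\to2$, statement (i) follows.

(ii) For $|\alpha|=1$,
\[
 1-(a\pm b)^2=\frac{\gamma_n\pm\delta_n}{n}
 \Big(2\alpha-\frac{\gamma_n\pm\delta_n}{n}\Big).
\]
For $|\beta|=1$ the same holds with $(\alpha,\gamma_n)$ and $(\beta,\delta_n)$
interchanged. With $y:=(\alpha+\beta)/\omega\in(-1,1)$, both cases give
\[
 \sigma^{2}\sim\frac n{2|\gamma_n^2-\delta_n^2|^{1/2}},\qquad
 \frac{p^2}{q^2}\to\frac{1+y}{1-y},\qquad
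 \rho=\frac{1-p/q}{1+p/q}\to\frac{-y}{1+\sqrt{1-y^2}}=\theta .
\]
As $|\theta|<1$, Proposition \ref{gram} shows that $B$ tends in probability to
the identity matrix $I$. Proposition \ref{score} and the Cram\'er--Wold device
give $A\distr\cN_2(0,I)$, and hence $W\distr\cN_2(0,I)$. By \eqref{normal},
\[
 \sigma\sqrt N\,\Delta
 =\frac{W_1}{\sqrt{1-\rho^2}}\begin{pmatrix}1\\-\rho\end{pmatrix}
 +W_2\begin{pmatrix}0\\1\end{pmatrix}
 \distr\cN_2\left(0,\frac1{1-\theta^2}
 \begin{pmatrix}1&-\theta\\-\theta&1\end{pmatrix}\right).
\]
The last covariance matrix is $\Theta^{-1}/4$, and
$2\sigma\sqrt N\sim m\,n^{1/2}|\gamma_n^2-\delta_n^2|^{-1/4}$. This proves
(ii).
\end{proof}

\section{Covariance structure}\label{s2}

The covariance formula in the first lemma is known; see \cite{br} and
\cite[Lemma 2.1]{bp}. We include a direct proof.

\begin{Lem}\label{cov}
For $h\in\ZZ$ we have $R_h:=\E X_{h,-h}X_{0,0}=\sigma^2\rho^{|h|}$, where
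$0^0:=1$. Consequently, for $u=(k,\ell)$ and $v=(k+h,\ell-h)$,
\begin{equation}\label{white}
 \E\xi_u\xi_v=\rho^{|h|},\qquad \E\eta_u\eta_v=\bone_{\{h=0\}},\qquad
 \E\zeta_u\zeta_u^\top=I .
\end{equation}
\end{Lem}

\begin{proof}
Substitute \eqref{model} for both factors of $X_{h,-h}X_{0,0}$. By \eqref{ma},
the innovations on the line $k+\ell=0$ are independent of the field on the
line $k+\ell=-1$. Thus
\[
 R_h=(a^2+b^2)R_h+ab\,(R_{h-1}+R_{h+1})+\bone_{\{h=0\}} .
\]
This equation has at most one bounded solution, because the supremum norm of
the difference of two such solutions is at most $(|a|+|b|)^2<1$ times itself.
The equation can be rewritten as
\[
 p^2(2R_h+R_{h-1}+R_{h+1})+q^2(2R_h-R_{h-1}-R_{h+1})=4\cdot\bone_{\{h=0\}} .
\]
Insert the bounded sequence $\sigma^2\rho^{|h|}$ and use
$p(1+\rho)=q(1-\rho)=2pq/(p+q)$. The left side becomes
\[
\begin{aligned}
 \sigma^2\rho^{|h|-1}\big(p^2(1+\rho)^2-q^2(1-\rho)^2\big)&=0
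   &&\text{for } h\ne0,\\
 2\sigma^2\big(p^2(1+\rho)+q^2(1-\rho)\big)=4\sigma^2pq&=4
   &&\text{for } h=0.
\end{aligned}
\]
This proves the formula for $R_h$, and with it the first identity in
\eqref{white}.

For $j\ge0$ we have $\tau\,\E\eta_uX_{k+j,\ell-1-j}=R_{j+1}-\rho R_j=0$. So
$\eta_u$ is orthogonal to $\xi_u$, and to $\eta_v$ whenever $h\ge1$. The case
$h\le-1$ follows by exchanging $u$ and $v$. Finally,
$\tau^2\E\eta_u^2=(1+\rho^2)R_0-2\rho R_1=\sigma^2(1-\rho^2)=\tau^2$.
\end{proof}

The second lemma is the standard variance bound for a quadratic form (compare
Whittle \cite{w60}), expressed through covariances.

\begin{Lem}\label{quad}
If $Y_1,\dots,Y_r,Z_1,\dots,Z_r$ are finite linear combinations of the
$X_{k,\ell}$, then
\[
 \var\Big(\sum_{i=1}^rY_iZ_i\Big)\le2M\sum_{i,j=1}^r\E(Y_iY_j)\,\E(Z_iZ_j).
\]
In particular, $\E Y_1^4\le3M(\E Y_1^2)^2$.
\end{Lem}

\begin{proof}
By \eqref{ma}, $Y_i=\sum_uy_{iu}\varepsilon_u$ and
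$Z_i=\sum_uz_{iu}\varepsilon_u$ with absolutely summable coefficients. These
series converge in $\mathsf L_4$, so it is enough to treat finite sums. Then
$\sum_iY_iZ_i=\sum_{u,v}c_{uv}\varepsilon_u\varepsilon_v$ with
$c_{uv}:=\sum_iy_{iu}z_{iv}$. Order $\ZZ^2$ lexicographically. The variables
$\varepsilon_u^2$ and $\varepsilon_u\varepsilon_v$, $u<v$, are pairwise
uncorrelated, and $M\ge1$. So the variance is at most
\[
 (M-1)\sum_uc_{uu}^2+\sum_{u<v}(c_{uv}+c_{vu})^2
 \le2M\sum_{u,v}c_{uv}^2
 =2M\sum_{i,j}\Big(\sum_uy_{iu}y_{ju}\Big)\Big(\sum_vz_{iv}z_{jv}\Big).
\]
This is the first claim. For the second, take $r=1$ and $Z_1=Y_1$.
\end{proof}

\section{Proof of Proposition \ref{gram}}\label{s3}

The triangle $T$ is the disjoint union of the antidiagonal segments
$D_t:=\{(k,\ell)\in T:k+\ell=m+1-t\}$, $t=1,\dots,m$, and $|D_t|=t$. Apply
Lemma \ref{quad} on a single segment. By \eqref{white}, only the terms with
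$i=j$ survive when one of the two factors is $\eta$. Therefore
\[
 \Big\|\sum_{u\in D_t}(\eta_u^2-1)\Big\|_2^2\le2Mt,\qquad
 \Big\|\sum_{u\in D_t}\eta_u\xi_u\Big\|_2^2\le2Mt,
\]
while
\[
 \Big\|\sum_{u\in D_t}(\xi_u^2-1)\Big\|_2^2
 \le2Mt\sum_{h\in\ZZ}\rho^{2|h|}\le\frac{4Mt}{1-\rho^2}.
\]
Now add the segments by the triangle inequality in $\mathsf L_2$. Since
$N^{-1}\sum_{t=1}^m\sqrt t\le\sqrt{m/N}\le\sqrt{2/m}$ by the Cauchy--Schwarz
inequality, the three bounds follow. \qed

\section{Proof of Proposition \ref{score}}\label{s4}

We use the martingale central limit theorem \cite[Ch.~VII, \S8, Theorem 4]{sh}
in its Lyapunov form. For each $n$, let $(d_i,\cF_i)_{1\le i\le N}$ be a square
integrable martingale difference sequence. If
$\sum_i\E(d_i^2\mid\cF_{i-1})\stoch1$ and $\sum_i\E d_i^4\to0$, then
$\sum_id_i\distr\cN(0,1)$.

The proof in \cite{bp} applies this theorem to whole rows and columns of $T$.
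We add one site at a time instead, a familiar device for unilateral models
(see, e.g., \cite{yb}). List $T$ lexicographically as $u_1<\dots<u_N$. Let
$\cF_{i-1}$ be generated by $\{\varepsilon_v:v\in\ZZ^2,\ v<u_i\}$ for
$1\le i\le N$, and let $\cF_N$ be generated by all the innovations. By
\eqref{ma}, $\zeta_{u_i}$ is $\cF_{i-1}$-measurable. The variable
$\varepsilon_{u_i}$ is $\cF_i$-measurable and independent of $\cF_{i-1}$.

For any unit vector $w$, the variables
$d_i:=N^{-1/2}(w^\top\zeta_{u_i})\,\varepsilon_{u_i}$ are thus martingale
differences with sum $w^\top A$. Since $\E(w^\top\zeta_u)^2=1$ by
\eqref{white}, Lemma \ref{quad} gives $\E(w^\top\zeta_u)^4\le3M$. Hence
\[
 \E(w^\top A)^2=1,\qquad
 \sum_{i=1}^N\E(d_i^2\mid\cF_{i-1})=w^\top Bw,\qquad
 \sum_{i=1}^N\E d_i^4\le\frac{3M^2}N\to0 .
\]
The first relation shows that $A=O_\Prob(1)$. The other two give the stated
convergence. \qed

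\section{Proof of Proposition \ref{lower}}\label{s5}

By \eqref{ma} and \eqref{white}, all the $\xi_u$ have the same distribution,
and $\xi_{0,0}=\sum_vc_v\varepsilon_v$ with $\sum_vc_v^2=1$ and
$|c_v|\le1/\sigma$. Thus $\sum_v\E(c_v\varepsilon_v)^4\le M/\sigma^2\to0$.
Lyapunov's theorem, applied after truncating the series with an
$\mathsf L_2$-error below $1/n$, gives $\xi_{0,0}\distr Z\sim\cN(0,1)$.

Let $x>0$. If $B_{22}=N^{-1}\sum_{u\in T}\xi_u^2\le x$, then $\xi_u^2\le2x$
for at least $N/2$ sites $u\in T$. Markov's inequality for the number of such
sites yields
\[
 \Prob(B_{22}\le x)\le2\,\Prob(\xi_{0,0}^2\le2x)\longrightarrow
 2\,\Prob(Z^2\le2x).
\]
The right side tends to zero as $x\downarrow0$. \qed

\end{document}
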